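\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\half}{\lfloor r/2\rfloor}
\DeclareMathOperator{\Hom}{Hom}
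\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The largest families of aCM vector bundles]{The largest families of aCM vector bundles\\ on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polarized surface, arithmetically Cohen-Macaulay bundle, Ulrich bundle, number of parameters}
\subjclass[2020]{Primary 14J60; Secondary 13C14, 16G60}

\begin{abstract}
Let $X$ be a minimal complex surface of Kodaira dimension zero with a very ample divisor $H$. For every even $r$ we prove that the largest family of indecomposable arithmetically Cohen-Macaulay (aCM) vector bundles of rank $r$ on $X$ has dimension exactly $(\chi(\Oo_X)+H^2/4)r^2+1+p_g$. No stability is assumed. For odd $r$ the formula holds up to a term linear in $r$, and the lower bounds hold for every ample $H$. We prove the analogous exact formula for all high multiples of a polarization on any surface of Kodaira dimension at most zero, and a quadratic upper bound on every smooth polarized surface.
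\end{abstract}

\maketitle

\section{Introduction}

The representation type of a category describes how its families of indecomposable objects grow. For a quiver the growth is known exactly: by Kac's theorem \cite{Kac}, the number of parameters of the indecomposable representations is computed by the Euler form. For graded Cohen-Macaulay modules the known picture is mostly qualitative. The projective varieties of finite type are listed in \cite{EH}, and all but a few of the other arithmetically Cohen-Macaulay varieties are wild \cite{FP}. Here we study the exact number of parameters on surfaces. We work over $\CC$.

\begin{definition}
Let $X$ be a projective surface with an ample line bundle $\Oo_X(1)=\Oo_X(H)$. A vector bundle $\Ee$ is \emph{aCM} if $H^1(\Ee(t))=0$ for all $t\in\ZZ$. It is \emph{Ulrich} if moreover $\Ee(-1)$ and $\Ee(-2)$ have no cohomology. A \emph{family of rank $r$} is a vector bundle on $X\times\Gamma$, with $\Gamma$ an irreducible variety, whose members $\Ee_\alpha$ are indecomposable aCM bundles of rank $r$, each isomorphism class occurring finitely many times. We write $a_{X,H}(r)$ for the supremum of $\dim\Gamma$ over all such families.
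\end{definition}

This invariant was introduced by Ballico, Huh and Pons-Llopis \cite{BHP}. Their main theorem bounds it from below on six classes of surfaces, by functions that are at most linear in $r$. For K3, Enriques, abelian and hyperelliptic surfaces the bounds are $2r$, $2\lceil r/2\rceil$, $r+1$ and $1$. The abelian case has since been developed in \cite{MB,BMM}, where wildness is proved in the algebraic sense.

Larger families come from Ulrich bundles. For very ample $H$ these exist in rank two on all minimal surfaces of Kodaira dimension zero \cite{AFO,Be1,Be2,Ca,Fa}. On a K3 surface Faenzi \cite{Fa} obtains families of dimension $(2+H^2/4)r^2+2$ in each even rank; see \cite{BN,CNY,Ma} for related results in higher rank. Coskun and Huizenga \cite{CH} construct Ulrich bundles for high multiples of any polarization on any surface. In the other direction, Riemann-Roch bounds the discriminant of an aCM bundle, and Anghel \cite{An} has shown that some polarized surfaces have no aCM bundle at all. When $K_X\equiv0$ the discriminant bound controls families of stable bundles. It does not control $a_{X,H}(r)$, since an indecomposable bundle can have an endomorphism algebra of dimension quadratic in $r$.

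Our main result bounds all families. Put
\[
\gamma=\gamma(X,H):=\chi(\Oo_X)+\frac{H^2-K_X^2}{4},\qquad x_+:=\max\{x,0\}.
\]

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface with an ample divisor $H$. The following bounds hold for every $r\ge2$. In no.~$3$ and no.~$4$, $H_0$ is any ample divisor, and $m_0$ depends on $(X,H_0)$ but not on $r$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|m{7.3cm}|l|}
\hline
no. & $(X,H)$ & $a_{X,H}(r)$\\
\hline\hline
$1$ & $X$ minimal, $\kappa(X)=0$ & $\ge \half^2H^2+\chi(\Oo_X)r^2+1+p_g$\\
\hline
$2$ & $X$ minimal, $\kappa(X)=0$, $|H|$ has a smooth member, and $H^2\ge10-4\chi(\Oo_X)$ & $\le\lceil\gamma r^2\rceil+1+p_g$\\
\hline
$3$ & $H=mH_0$ with $m\ge m_0$ & $\ge4\gamma\half^2+1+p_g$\\
\hline
$4$ & $\kappa(X)\le0$, $H=mH_0$ with $m\ge m_0$ & $\le\gamma r^2+1+p_g$\\
\hline
$5$ & $|H|$ has a smooth member, $|K_X\cdot H|<H^2$ & $\le\big(\gamma+\tfrac12(K_X\cdot H)_++2\big)r^2$\\
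\hline
\end{tabular}
\end{center}
In particular, in cases no.~$2$ and no.~$4$ we have
\[
a_{X,H}(r)=\gamma r^2+1+p_g\quad\text{for all even }r,\qquad\lim_{r\to\infty}\frac{a_{X,H}(r)}{r^2}=\gamma,
\]
and in even rank the maximum is attained by Ulrich bundles.
\end{theorem}

Case no.~$2$ contains every very ample divisor on a minimal surface of Kodaira dimension zero. Indeed, $h^0(H)=H^2/2+\chi(\Oo_X)$ is then at least $5$, unless $X$ is a quartic. It also contains every base point free polarization of a K3 surface. For very ample $H$ and even $r$ the lower bounds are essentially known from the papers quoted above. The new content is the upper bounds, together with the extension of the lower bounds to odd rank and, in no.~$1$, to all ample divisors.

The upper bounds rest on two observations. First, the Harder-Narasimhan filtration of the general member of a family deforms with it, so only about half of the extensions between its factors contribute parameters. Second, Clifford's theorem bounds the endomorphisms of an aCM bundle by the instability of its restriction to a curve in $|H|$, and the same instability forces the discriminant down by a matching amount. Comparing a Harder-Narasimhan polygon with the Hilbert polynomial of an aCM bundle is also the method of \cite{An}. For the lower bounds we find one aCM bundle with suitable Chern classes and then minimize the dimension of its endomorphism algebra. Case no.~$1$ is Propositions \ref{regular} and \ref{irregular}, case no.~$2$ is Theorem \ref{minimal}, case no.~$3$ is Proposition \ref{highlower}, case no.~$4$ is Theorem \ref{high}, and case no.~$5$ is Theorem \ref{ext}.

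The authors of \cite{BHP} ask about the growth of $a_X(r)=\sup_Ha_{X,H}(r)$ and $a'_X(r)=\inf_Ha_{X,H}(r)$. For smooth surfaces, Theorem \ref{main} gives the following answers.
\begin{itemize}
\item We have $a_X(r)=\infty$ for all $r\ge2$.
\item We have $a_{X,H}(r)=O(r^2)$ for every ample $H$, because $a_{X,H}(r)\le a_{X,mH}(r)$.
\item If $X$ is minimal with $\kappa(X)=0$, then $a'_X(r)$ has order exactly $r^2$.
\end{itemize}
The main theorem of \cite{BHP} also allows singular surfaces. In Proposition \ref{gor} we obtain the lower bound $\lfloor r^2/4\rfloor+r+1$ on a class of Gorenstein surfaces. This class contains all the canonically polarized surfaces in case no.~$6$ of \cite{BHP}, where the bound was $r$.

\begin{remark}
We do not prove the exact formula for the polarizations left out of no.~$2$ and no.~$4$; Remark \ref{product} shows one difficulty. For $\kappa(X)\ge1$ and $H=mH_0$, the coefficients of $r^2$ in no.~$3$ and no.~$5$ agree only up to a factor $1+O(1/m)$. In odd rank we do not determine the linear term; see Remark \ref{odd}.
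\end{remark}

\section{Families on smooth surfaces}

Until Section \ref{secgor}, $X$ is smooth. We write $K=K_X$, $d=H^2$, $k=K\cdot H$ and $\chi_0=\chi(\Oo_X)$. For a sheaf of positive rank put $\nu=c_1/\rk$ and $\Delta=\nu^2/2-\mathrm{ch}_2/\rk$. Riemann-Roch reads
\begin{equation}\label{RR}
\chi(\Ff,\Gg)=\rk\Ff\,\rk\Gg\,\Big(\chi_0+\tfrac12\xi\cdot(\xi-K)-\Delta(\Ff)-\Delta(\Gg)\Big),\qquad\xi=\nu(\Gg)-\nu(\Ff).
\end{equation}
The first two lemmas produce families, and the third bounds them.

\begin{lemma}\label{exist}
Put $j=\half$. Assume either that $r$ is even and $\gamma>0$, or that $K\equiv0$ and $\chi_0>0$. Suppose that there is an aCM bundle $\Ee_0$ of rank $r$ with $\chi(\Ee_0)=0$ and $c_1(\Ee_0)\equiv\frac r2K+jH$. Then there is a family of bundles with these invariants, of dimension at least
\[
j^2d+(\chi_0-K^2/4)r^2+1+p_g.
\]
If $\Hom(\Ee_0,\Ll)$ or $H^1(\Ee_0\otimes\Ll)$ vanishes for all $\Ll$ in a given complete subvariety of $\Pic(X)$, we may require the same of all members.
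\end{lemma}

\begin{proof}
Let $\mathbb S$ be the class of aCM bundles with the given invariants and vanishings. These conditions are open. Choose $\Ee\in\mathbb S$ with $\dim\End(\Ee)$ minimal.

Suppose that $\Ee=\Ee_1\oplus\Ee_2$ with ranks $r_i>0$, and put $D_i=c_1(\Ee_i)-\frac{r_i}2K$. All twists of an aCM bundle have $\chi\ge0$. Hence $\chi(\Ee_i)=0$ and $\chi(\Ee_i(-1))=r_id/2-D_i\cdot H\ge0$. Write $D_1\equiv x_1H+D$ and $D_2\equiv x_2H-D$ with $D\cdot H=0$. Then $x_i\le r_i/2$ and $x_1+x_2=j$. So $x_i\ge0$, and $x_i=r_i/2$ if $r$ is even. By \eqref{RR} and the Hodge index theorem,
\[
-\tfrac12\big(\chi(\Ee_1,\Ee_2)+\chi(\Ee_2,\Ee_1)\big)=x_1x_2d-D^2+(\chi_0-K^2/4)r_1r_2>0.
\]
After renumbering there is thus a non-split extension $0\to\Ee_1\to\Ee'\to\Ee_2\to0$, and $\Ee'\in\mathbb S$. The identity of $\Ee_1$ does not extend to $\Ee'$, so $\dim\End(\Ee')<\dim\End(\Ee)$. This contradiction shows that $\Ee$ is indecomposable. By semicontinuity all nearby bundles also attain the minimum, so they are indecomposable too.

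The obstructions to deforming $\Ee$ are traceless \cite[Theorem 4.5.3]{HL}. Hence its versal deformation space has dimension at least
\[
\ext^1(\Ee,\Ee)-\ext^2(\Ee,\Ee)+p_g\ge1+p_g-\chi(\Ee,\Ee),
\]
which by \eqref{RR} is the number in the statement. Write $\Ee$ as a quotient of $\Oo_X(-t)^{\oplus M}$ with $t\gg0$ and $M=h^0(\Ee(t))$. Near this point the Quot scheme is smooth over the versal space, of relative dimension $M^2-\dim\End(\Ee)$. This is also the dimension of every nearby $\mathrm{GL}(M)$-orbit. By Rosenlicht's theorem, a dense open subset of a largest component through the point has a geometric quotient. A multisection of this quotient is the required family.
\end{proof}

For even $r$ the dimension in Lemma \ref{exist} equals $\gamma r^2+1+p_g$, and $\Ee(1)$ is Ulrich for every member $\Ee$.

\begin{lemma}\label{addline}
Let $0\to\Uu\to\Ee\to\Ll\to0$ be a non-split extension, with $\Uu$ indecomposable, $\Ll$ a line bundle and $\Hom(\Uu,\Ll)=0$. Then $\Ee$ is indecomposable. If $\Ee'$ is a second such extension with $\Hom(\Uu,\Ll')=\Hom(\Uu',\Ll)=0$, then $\Ee\cong\Ee'$ implies $\Uu\cong\Uu'$ and $\Ll\cong\Ll'$.
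\end{lemma}

\begin{proof}
Any isomorphism $\Ee\to\Ee'$ maps $\Uu$ onto $\Uu'$. Likewise an idempotent $f$ of $\Ee$ preserves $\Uu$. Replacing $f$ by $1-f$ if necessary, we may assume $f_{|\Uu}=0$. If $f$ induces the identity on $\Ll$, the sequence splits. Otherwise $f=f^2=0$.
\end{proof}

At a general point of a family the Kodaira-Spencer map $T_\alpha\Gamma\to\Ext^1(\Ee_\alpha,\Ee_\alpha)$ is injective. Otherwise the isomorphism class would be constant along the integral curves of a local vector field in its kernel.

Now assume $\kappa(X)\le0$. Let $\pi:X\to Y$ be a minimal model and let $A$ be the pull-back of an ample divisor on $Y$. If $\kappa(X)=0$, then $K\cdot A=0$. If $\kappa(X)<0$, we choose $A$ with $K\cdot A<0$. For a torsion-free sheaf $\Gg$ put $\overline\Gg=(\pi_*\Gg)^{\vee\vee}$.

Let $\Ee$ be a very general member of a family $\Gamma$. Refine the Harder-Narasimhan filtration of $\overline\Ee$ and take the corresponding saturated subsheaves of $\Ee$. This gives a filtration
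\begin{equation}\label{filt}
0=\Ee_0\subset\Ee_1\subset\dots\subset\Ee_n=\Ee
\end{equation}
whose factors $\Gg_i=\Ee_i/\Ee_{i-1}$ are torsion-free and $\mu_A$-stable, with non-increasing slopes. Put
\[
r_i=\rk\Gg_i,\qquad P=\sum_{i<j}r_ir_j,\qquad\epsilon_{ij}=\hom(\Gg_i,\Gg_j\otimes\omega_X)\quad(i\le j).
\]
The space $\Hom(\Gg_i,\Gg_j\otimes\omega_X)$ embeds in $\Hom(\overline\Gg_i,\overline\Gg_j\otimes\omega_Y)$. So stability gives $\epsilon_{ij}\le1$, with equality only if $\kappa(X)=0$ and $\Gg_i,\Gg_j$ have the same rank and slope. Let $\Nn\subset\sEnd\,\Ee$ be the sheaf of local endomorphisms sending each $\Ee_i$ into $\Ee_{i-1}$. It is saturated of rank $P$, hence locally free.

\begin{lemma}\label{filtered}
We have
\[
\dim\Gamma\le1+h^0(\Nn)+\sum_{i\le j}\epsilon_{ij}-\tfrac12\chi(\Ee,\Ee)-\tfrac12\sum_i\chi(\Gg_i,\Gg_i)+\tfrac12\sum_{i<j}r_ir_j\big(\nu(\Gg_i)-\nu(\Gg_j)\big)\cdot K.
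\]
\end{lemma}

\begin{proof}
We use the filtered groups $\Ext^p_\pm(\Ee,\Ee)$ of Dr\'ezet and Le Potier \cite{DL}; see \cite[Section 2.A]{HL}. They fit into an exact sequence $\Ext^1_-\to\Ext^1\to\Ext^1_+$. A spectral sequence with terms $\Ext^p(\Gg_j,\Gg_i)$, $i\le j$, converges to $\Ext^p_-$. A tangent vector of $\Gamma$ lifts to the relative flag scheme exactly when its Kodaira-Spencer class vanishes in $\Ext^1_+$.

There are countably many relative flag schemes over $\Gamma$. Stratify them by smooth varieties and apply generic smoothness. At a very general point of $\Gamma$, every tangent vector then lifts at every flag. Hence
\[
\dim\Gamma\le\ext^1_-=\ext^0_-+\ext^2_--\sum_{i\le j}\chi(\Gg_j,\Gg_i).
\]
Serre duality gives $\ext^2_-\le\sum_{i\le j}\epsilon_{ij}$. The space $\Ext^0_-$ consists of the endomorphisms preserving \eqref{filt}. Since $\Ee$ is indecomposable, each of them is a scalar plus a nilpotent, and a nilpotent one induces zero on the simple sheaves $\Gg_i$. Thus $\ext^0_-=1+h^0(\Nn)$. The assertion now follows from \eqref{RR}.
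\end{proof}

\section{Surfaces with a smooth hyperplane section}

In this section we assume that $|k|<d$ and that $|H|$ contains a smooth curve $C$. Its genus $g$ satisfies $2g-2=d(1+\theta)$, where $\theta:=k/d\in(-1,1)$.

\begin{theorem}\label{ext}
Every aCM bundle $\Ee$ of rank $r$ satisfies $\ext^1(\Ee,\Ee)\le(\gamma+\frac12k_++2)r^2$. The same bound holds for $a_{X,H}(r)$.
\end{theorem}

We need two functions of a real variable:
\[
\psi(u)=(u-\lfloor u\rfloor)(1-u+\lfloor u\rfloor),\qquad\Phi(u)=\sum_{t\in\ZZ_{\ge0}}(u-t)_+.
\]
The function $\psi$ is a concave increasing function of the distance to $\ZZ$ and vanishes on $\ZZ$. Hence $\psi(u-v)\le\psi(u)+\psi(v)$. A direct computation gives
\begin{equation}\label{Phi}
\Phi(u)+\Phi(-1-u)=\tfrac12\big(u^2+u+\psi(u)\big),
\end{equation}
and the second term on the left vanishes for $u\ge-1$.

By the \emph{slopes} of a vector bundle $\Vv$ on $C$ we mean its Harder-Narasimhan slopes in non-increasing order, each repeated according to the rank of its factor. The $a$-th slope of a subsheaf is at most the $a$-th slope of $\Vv$. Clifford's theorem \cite[Theorem 2.1]{BGN} says that $h^0\le\deg/2+\rk$ for a semistable bundle of slope in $[0,2g-2]$. So if $\Vv$ has slopes $dv_a$, then
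\begin{equation}\label{cliff}
h^0(\Vv)\le\frac d2\sum_a\big((v_a)_++(v_a-1-\theta)_+\big)+\#\{a\mid0\le v_a\le1+\theta\}.
\end{equation}

Let $\Ee$ be aCM of rank $r$. Write the slopes of $\Ee_{|C}$ as $du_a+g-1$, and let $\bar u$ be the mean of the $u_a$. Put
\[
w_{ab}=u_a-u_b,\qquad\Psi=\frac d2\sum_{a<b}\big(w_{ab}^2+\psi(w_{ab})\big).
\]
Tensor products of semistable bundles are semistable, so the slopes of $\sEnd\,\Ee_{|C}$ are the $r^2$ numbers $dw_{ab}$.

\begin{lemma}\label{budget}
We have
\[
r\Delta(\Ee)+\frac d2\sum_a\big((u_a-\bar u)^2+\psi(u_a)\big)\le\frac r2(\gamma+\chi_0)\qquad\text{and}\qquad2\Psi-\chi(\Ee,\Ee)\le\gamma r^2.
\]
\end{lemma}

\begin{proof}
Riemann-Roch for the steps of the Harder-Narasimhan filtration gives $h^0(\Ee_{|C}(t))\ge d\sum_a(u_a+t)_+$. Since $\Ee$ is aCM, for $T\gg0$ we get
\[
\chi(\Ee(T))=\sum_{t\le T}h^0(\Ee_{|C}(t))\ge d\sum_a\Phi(u_a+T)=\frac d2\sum_a\Big((u_a+T+\tfrac12)^2-\tfrac14+\psi(u_a)\Big).
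\]
On the other hand $(\nu(\Ee(T))-K/2)\cdot H=d(\bar u+T+\frac12)$. So \eqref{RR} and the Hodge index theorem give
\[
\chi(\Ee(T))\le r\Big(\chi_0-\tfrac18K^2+\tfrac d2(\bar u+T+\tfrac12)^2-\Delta(\Ee)\Big).
\]
Comparing the two estimates proves the first inequality. The second follows from it, because $\chi(\Ee,\Ee)=r^2(\chi_0-2\Delta(\Ee))$ and
\[
\sum_{a<b}w_{ab}^2=r\sum_a(u_a-\bar u)^2,\qquad\sum_{a<b}\psi(w_{ab})\le r\sum_a\psi(u_a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
For $\Vv=\sEnd\,\Ee$ we have $h^0(\Vv)\le\sum_{t\le0}h^0(\Vv_{|C}(t))$ and $h^2(\Vv)\le\sum_{t\ge1}h^1(\Vv_{|C}(t))$. Apply \eqref{cliff} and its Serre dual. The interval $[0,1+\theta]$ contains at most two points of $w+\ZZ$. So a slope $dw$ contributes to $h^0(\Vv)+h^2(\Vv)$ at most
\[
\frac d2\big(\Phi(w)+\Phi(w-1-\theta)+\Phi(-1-w)+\Phi(\theta-w)\big)+2\le\frac d2\big(w^2+\psi(w)-\theta w+\theta_+\big)+2.
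\]
Here we used \eqref{Phi} and $\psi(\theta-w)\le\psi(\theta)+\psi(w)$. Summing over the $r^2$ slopes gives $h^0(\Vv)+h^2(\Vv)\le2\Psi+(\frac12k_++2)r^2$. Lemma \ref{budget} now bounds $h^1(\Vv)$, and the Kodaira-Spencer map gives the last assertion.
\end{proof}

To remove the error term from Theorem \ref{ext} we need two more lemmas. In both, $\kappa(X)\le0$ and $\Ee$ is a very general member of a family $\Gamma$, filtered as in \eqref{filt}.

\begin{lemma}\label{nil}
There is a set $\Lambda$ of $P$ pairs $a<b$ such that
\[
h^0(\Nn)\le\sum_{(a,b)\in\Lambda}\Big(\frac d2\big(w_{ab}^2+\psi(w_{ab})\big)-\frac k2w_{ab}\Big)+(|k|+2)P.
\]
\end{lemma}

\begin{proof}
Let $dv_1,\dots,dv_P$ be the slopes of $\Nn_{|C}$. By \eqref{cliff},
\[
h^0(\Nn)\le\frac d2\sum_a\big(\Phi(v_a)+\Phi(v_a-1-\theta)\big)+2P.
\]
Since $\Nn$ is saturated, $\Nn_{|C}$ is a subsheaf of $\sEnd\,\Ee_{|C}$. As $\Phi$ is non-decreasing and $P\le\binom r2$, we may replace the $v_a$ by the $P$ largest $w_{ab}$ with $a<b$. For $w\ge0$, the derivative of $\Phi$ between $w-1-\theta$ and $w-1$ differs from $w$ by at most $2$. Thus $\Phi(w-1-\theta)\le\Phi(w-1)-\theta w+2|\theta|$. Finally $\Phi(w)+\Phi(w-1)=w^2+\psi(w)$ by \eqref{Phi}.
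\end{proof}

\begin{lemma}\label{stable}
There is a constant $c\ge0$ depending only on $X$, and equal to $0$ if $X$ is minimal, with the following property. If $n=1$ and $\gamma\ge c+1$, then $\dim\Gamma\le\gamma r^2+1+p_g$.
\end{lemma}

\begin{proof}
By Lemma \ref{budget},
\[
\dim\Gamma\le\ext^1(\Ee,\Ee)=1+\epsilon_{11}-\chi(\Ee,\Ee)\le\gamma r^2+1+\epsilon_{11}.
\]
We are done unless $p_g=0$, $\epsilon_{11}=1$ and the Kodaira-Spencer map is bijective. In that case $\kappa(X)=0$, and we show that $\chi(\Ee,\Ee)\ge-cr^2$. This gives $\dim\Gamma\le2+cr^2\le\gamma r^2+1$.

Let $\phi:\Ee\to\Ee\otimes\omega_X$ be nonzero. It extends over a neighbourhood in $\Gamma$, so it commutes with every class in $H^1(\sEnd\,\Ee)$. The subspace $H^1(\pi_*\sEnd\,\Ee)$ surjects onto $H^1(\sEnd\,\overline\Ee)$. Also, $H^1$ of a vector bundle on $Y$ injects into its $H^1$ on the complement of a finite set. Hence the isomorphism $\overline\phi:\overline\Ee\to\overline\Ee\otimes\omega_Y$ commutes with all of $H^1(\sEnd\,\overline\Ee)$.

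Let $p:Y'\to Y$ be the canonical cover, with Galois group $G\ne1$. After rescaling, $\overline\phi$ gives $\overline\Ee\cong p_*\Ff$ for a bundle $\Ff$ on $Y'$. Then $\Ext^i(\overline\Ee,\overline\Ee)=\bigoplus_{\sigma\in G}\Ext^i(\sigma^*\Ff,\Ff)$ is the eigenspace decomposition for conjugation by $\overline\phi$, and only $\sigma=1$ has eigenvalue $1$. So for $\sigma\ne1$ we have $\Ext^1(\sigma^*\Ff,\Ff)=0$, and thus $\chi(\sigma^*\Ff,\Ff)\ge0$. The class $c_1(\Ff)-\sigma^*c_1(\Ff)$ is orthogonal to an invariant ample class, so \eqref{RR} gives $\chi(\Ff,\Ff)\ge\chi(\sigma^*\Ff,\Ff)$. Therefore $\chi(\overline\Ee,\overline\Ee)\ge0$, which settles the minimal case.

Let $R\cong\mathbb P^1$ be a curve contracted by $\pi$. We have $\Hom(\Ee,\Ee\otimes\omega_X(R))=\CC\phi$, since this space embeds in $\Hom(\overline\Ee,\overline\Ee\otimes\omega_Y)$. By Serre duality, $H^1(\sEnd\,\Ee)\to H^1(\sEnd\,\Ee_{|R})$ is then surjective. This map is also zero, because the splitting type on $R$ is constant near our point of $\Gamma$. So all summands of $\sEnd\,\Ee_{|R}$ have degree at least $-1$.

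Fix an effective exceptional divisor $Z$ with $-Z$ relatively ample. Each $\Oo_Z(-jZ)$ is filtered by a fixed number of line bundles on such curves $R$, with degrees tending to infinity with $j$. By the theorem on formal functions, $R^1\pi_*\sEnd\,\Ee$ and $R^1\pi_*(\sEnd\,\Ee\otimes\omega_X)$ have length at most $cr^2/2$, with $c$ depending only on $X$. The quotient $\sEnd\,\overline\Ee/\pi_*\sEnd\,\Ee$ embeds in the local cohomology $H^1_Z(\sEnd\,\Ee)$, which is dual to the second of these sheaves. The Leray spectral sequence now gives $\chi(\Ee,\Ee)\ge\chi(\overline\Ee,\overline\Ee)-cr^2\ge-cr^2$.
\end{proof}

\section{K3 and Enriques surfaces}

In this section $X$ is a K3 or an Enriques surface, and $H$ is any ample divisor. Then $\Oo_X$ and $\omega_X$ are aCM, and $e:=h^0(\Oo_X(1))=d/2+\chi_0$.

\begin{proposition}\label{regular}
For all $r\ge2$ we have $a_{X,H}(r)\ge\half^2d+\chi_0r^2+1+p_g$.
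\end{proposition}

For rank two and very ample $H$, the next two lemmas are contained in \cite{Be2,Ca,Fa}. The idea of deforming an elementary modification is taken from \cite{Fa}.

\begin{lemma}\label{serre}
For $b\in\{1,2\}$ there is an aCM bundle $\Ww$ of rank $b+1$ with $c_1(\Ww)\equiv H$, $\chi(\Ww)=bp_g$ and $H^2(\Ww)=H^0(\Ww(-1))=0$. On a K3 surface it is simple.
\end{lemma}

\begin{proof}
Let $Z$ be a set of $e+b$ general points. Then $h^0(\Ii_Z(1))=0$ and $h^1(\Ii_Z(1))=b$. Consider the universal extension
\[
0\to\omega_X^{\oplus b}\to\Ww\to\Ii_Z(1)\to0,
\]
for which $H^1(\Ii_Z(1))\to H^2(\omega_X^{\oplus b})$ is bijective. No nonzero section of $\Oo_X(1)$ vanishes at $e$ points of $Z$. So the Cayley-Bacharach condition holds, and $\Ww$ is locally free \cite[Theorem 5.1.1]{HL}. We have $H^1(\Ww)=H^2(\Ww)=H^0(\Ww(-1))=0$ and $h^0(\Ww)=bp_g$. Since $h^0(\Oo_X(2))\ge e+2$, the set $Z$ imposes independent conditions on $\Oo_X(j)$ for $j\ge2$. Hence $H^1(\Ww(t))=0$ for $t\ge1$.

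Let $V\subset H^0(\Oo_Z(1))$ be the image of $H^0(\Oo_X(1))$, and let $j\ge1$. By Serre duality, a class in $H^1(\Ww(-j))\subset H^1(\Ii_Z(1-j))$ is represented by some $f\in H^0(\Oo_Z(1-j))$ with $f\cdot H^0(\Oo_X(j))\subset V$. If $j\ge2$, then $f=0$, since no nonzero element of $V$ is supported at one point. If $j=1$, then $fV\subset V$. A non-constant $f$ would split $V$ along a proper partition $Z=Z_1\sqcup Z_2$. This would give $e=\min\{e,|Z_1|\}+\min\{e,|Z_2|\}$, which is false. So $f$ is constant and its class is zero. Thus $\Ww$ is aCM.

On a K3 surface $\Oo_X^{\oplus b}$ is the subsheaf generated by $H^0(\Ww)$, so an endomorphism induces a scalar on $\Ii_Z(1)$. Subtracting this scalar leaves a map $\Ww\to\Oo_X^{\oplus b}$, which vanishes because $H^2(\Ww)=0$.
\end{proof}

\begin{lemma}\label{deform}
Let $X$ be a K3 surface. Let $\Ww$ be a simple aCM bundle of rank at least two, with $c_1(\Ww)=H$, $H^2(\Ww)=H^0(\Ww(-1))=0$ and $\chi(\Ww)>0$. Then there is a simple aCM bundle with the same rank, first Chern class and vanishings, and with Euler characteristic $\chi(\Ww)-1$.
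\end{lemma}

\begin{proof}
We have $h^0(\Ww)>0$ and $h^2(\Ww(-1))=\chi(\Ww(-1))\ge\chi(\Ww)>0$. So there is a nonzero map $\sigma_1:\Ww\to\Oo_X(1)$. Multiplying by powers of a section of $\Oo_X(1)$ gives maps $\sigma_j:\Ww\to\Oo_X(j)$ for $j\ge1$. Let $\Ww'$ be the kernel of a general surjection $\Ww\to\Oo_x$ at a general point $x$. It is simple, and $H^1(\Ww'(t))=0$ for $t\ge0$. For $j\ge1$, the space $H^1(\Ww'(-j))$ is spanned by the image $\delta_j$ of a generator of $H^0(\Oo_x)$.

The space $\Hom(\Ww',\Ww)$ is spanned by the inclusion. So the connecting map $\Hom(\Ww',\Oo_x)\to\Ext^1(\Ww',\Ww')$ is injective. By generality the composite $\Ww'\to\Oo_X(j)\to\Oo_x$ is nonzero, and its image under the connecting map is $\delta_j\circ\sigma_j$. By Serre duality, a very general $\xi\in\Ext^1(\Ww',\Ww')$ satisfies $\xi\circ\delta_j\circ\sigma_j\ne0$ for all $j$. Hence $\xi\circ\delta_j\ne0$, and no $\delta_j$ lifts to the first order deformation $\xi$.

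Simple sheaves on $X$ are unobstructed \cite{Mu}, so $\xi$ is tangent to a smooth curve of deformations $\Ww_s$. By Grauert's theorem, $h^1(\Ww_s(-j))$ cannot be constantly $1$ near the origin. Thus for very general $s$, the sheaf $\Ww_s$ is simple and torsion-free, with $H^1(\Ww_s(t))=0$ for all $t$. The vanishing for $t\ll0$ forces $\Ww_s=\Ww_s^{\vee\vee}$. The other vanishings hold by semicontinuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
The two lemmas give aCM bundles of ranks two and three with $c_1\equiv H$ and $\chi=0$. Apply Lemma \ref{exist} to a direct sum of $\half$ of them of total rank $r$.
\end{proof}

\section{Abelian and hyperelliptic surfaces}

In this section $X$ is abelian or hyperelliptic, and $H$ is any ample divisor. Then $\chi_0=0$ and $\omega_X\in\Pic^0(X)$. Every $\Ll\in\Pic^0(X)\setminus\{\Oo_X,\omega_X\}$ is aCM. Put $e:=h^0(\Oo_X(1))=d/2$.

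\begin{proposition}\label{irregular}
For even $r\ge2$ we have $a_{X,H}(r)\ge\half^2d+1+p_g$. For odd $r\ge3$ we have $a_{X,H}(r)\ge\half^2d+q(X)+p_g$.
\end{proposition}

We first extend Beauville's construction \cite{Be1,Be2} to ample divisors.

\begin{lemma}\label{points}
There is a set $Z$ of $e$ points that satisfies the Cayley-Bacharach condition for $|H|$ and has $H^0(\Ii_Z(1)\otimes\Ll_0)=0$ for some $\Ll_0\in\Pic^0(X)$.
\end{lemma}

\begin{proof}
Suppose that an integral curve $T$ satisfies $H^0(\Oo_X(H-T))\ne0$ and $H^0(\Oo_X(H-T)\otimes\Ll_0)=0$ for some $\Ll_0$. The restrictions to $T$ of $H^0(\Oo_X(1))$ and $H^0(\Ll_0(1))$ then have dimensions at most $e-1$ and exactly $e$. So $e$ general points of $T$ will do.

If $|H|$ has no fixed component, its general member is integral and serves as $T$. Indeed, otherwise Bertini's theorem gives $H\equiv jG$ for a curve $G$ and some $j\ge2$ with $e\le j+1$, whereas $e=j^2G^2/2\ge j^2$.

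Now let $T$ be a fixed component and $D=H-T$. There are no negative curves on $X$. So a nonzero effective divisor is either ample or supported on fibres of an elliptic fibration. Since $h^0(D)=e$ and $D^2<d$, the divisor $D$ is not ample. By the first paragraph we may assume that $H^0(\Oo_X(D)\otimes\Ll)\ne0$ for all $\Ll\in\Pic^0(X)$. Then $D\ne0$, and every $\Ll$ is trivial on the general fibre of the fibration. Hence $X$ is hyperelliptic and the fibration is the Albanese map $\alpha$, which is smooth. Thus $\Oo_X(D)=\alpha^*\Mm$ with $\deg\Mm=e$. By counting dimensions, all sections of each $\Ll(1)$ vanish on $T$ and come from the Albanese curve. Take $Z\subset X\setminus T$ mapping bijectively onto a reduced member of $|\Mm|$, and any $\Ll_0\not\cong\Oo_X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irregular}]
Lemma \ref{points} gives a locally free extension
\[
0\to\omega_X\to\Uu_0\to\Ii_Z(1)\to0
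\]
with $\chi(\Uu_0)=0$. The map $H^0(\Ll_0(1))\to H^0(\Oo_Z)$ is bijective. Hence $H^1(\Ii_Z(t+1)\otimes\Ll_0^{\otimes(t+1)})=0$ for all $t\ge0$. By semicontinuity, $H^1(\Uu_0\otimes\Ll(t))=0$ for very general $\Ll\in\Pic^0(X)$ and all $t\ge0$. Since $\Uu_0^\vee\otimes\omega_X\cong\Uu_0(-1)$, Serre duality gives the same for $t<0$. So a very general twist $\Uu$ of $\Uu_0$ is aCM and has $H^1(\Uu\otimes\omega_X^\vee)=0$.

Moreover $\Hom(\Uu_0,\Ll)=0$ for all $\Ll\in\Pic^0(X)$. Indeed, such a map must kill $\omega_X$, as otherwise the extension would split, and $\Hom(\Ii_Z(1),\Ll)=0$.

Put $j=\half$. Lemma \ref{exist}, applied to $\Uu^{\oplus j}$, gives a family $\{\Ee_\alpha\}_{\alpha\in\Gamma}$ of rank $2j$ with these two vanishing properties and with $\dim\Gamma\ge j^2d+1+p_g$. This settles even $r$.

For a bundle $\Ee$ with $\chi(\Ee)=0$ put $\Theta(\Ee)=\{\Ll\in\Pic^0(X)\mid\Ext^1(\Ll,\Ee)\ne0\}$. This is the zero locus of the canonical section of the inverse determinant of cohomology. By Grothendieck-Riemann-Roch, the class of that line bundle is a linear function of the numerical class of $c_1(\Ee)$. The set $\Theta(\Uu)$ omits $\Oo_X$, and it is non-empty because $\Uu$ contains a line bundle of $\Pic^0(X)$. So its class is nonzero, and every $\Theta(\Ee_\alpha)$ is a non-empty divisor. It contains neither $\Oo_X$ nor $\omega_X$, so its points are aCM.

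The pairs $(\alpha,\Ll)$ with $\Ll\in\Theta(\Ee_\alpha)$ thus form a variety of dimension $\dim\Gamma+q(X)-1$. Over an open subset of one of its components, choose algebraically a non-split extension of $\Ll$ by $\Ee_\alpha$. By Lemma \ref{addline} these extensions form a family of rank $2j+1$.
\end{proof}

\begin{remark}\label{odd}
Let $X$ be abelian with $\mathrm{NS}(X)=\ZZ H$, and let $r$ be odd. An aCM bundle of rank $r$ has a twist $\Ee$ with $c_1(\Ee)\equiv jH$ and $|j|\le\half$. If it is simple, then $\ext^1(\Ee,\Ee)=2+j^2d-2r\chi(\Ee)\le\half^2d+2$. Proposition \ref{irregular} gives a strictly larger family. So $a_{X,H}(r)$ cannot in general be computed from stable, or even simple, bundles.
\end{remark}

\section{Minimal surfaces of Kodaira dimension zero}

In this section $X$ is minimal with $\kappa(X)=0$, the system $|H|$ contains a smooth curve $C$, and $d\ge10-4\chi_0$. The last condition says that $\gamma\ge5/2$. Note that $2\gamma\in\ZZ$.

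\begin{theorem}\label{minimal}
Every family $\Gamma$ of rank $r$ satisfies $\dim\Gamma\le\lceil\gamma r^2\rceil+1+p_g$.
\end{theorem}

Let $\Ee$ be a very general member, filtered as in \eqref{filt} with $A=H$. Put $s_i=\nu(\Gg_i)\cdot H/d$, so that $s_1\ge\dots\ge s_n$. Let $t_i$ be the integer with $-\frac12<s_i-t_i\le\frac12$, and put
\[
\chi_i=\chi(\Gg_i(-t_i)),\qquad P'=\sum_{s_i-s_j\ge1}r_ir_j,\qquad Z_t=\{i\mid r_i=1,\ s_i=t\}\quad(t\in\ZZ).
\]

\begin{lemma}\label{nil2}
We have $h^0(\Nn)\le\Psi+P+P'$.
\end{lemma}

\begin{proof}
Let $\Nn'\subset\Nn$ consist of the local endomorphisms sending each $\Ee_j$ into the largest $\Ee_i$ with $s_i\ge s_j+1$, or to zero if there is none. It is saturated of rank $P'$. By stability, every map $\Ee\to\Ee(-1)$ is a section of $\Nn'(-1)$. Hence
\[
h^0(\Nn)\le h^0(\Nn_{|C})+\sum_{t\ge1}h^0(\Nn'_{|C}(-t)).
\]
Let $dv_a$ and $dv'_a$ be the slopes of $\Nn_{|C}$ and $\Nn'_{|C}$, so that $v'_a\le v_a$. Apply \eqref{cliff} with $\theta=0$. As in Lemma \ref{nil}, the piecewise linear terms add up to at most $\Psi$. For $a\le P'$, at most two of the numbers $v_a,v'_a-1,v'_a-2,\dots$ lie in $[0,1]$. For $a>P'$ only $v_a$ occurs. So the counting terms add up to at most $P+P'$.
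\end{proof}

\begin{lemma}\label{factors}
\begin{itemize}
\item[(i)] For all $i$ we have $-\chi(\Gg_i,\Gg_i)\le\gamma r_i^2-2r_i\chi_i$.
\item[(ii)] If $s_i\notin\ZZ$, then $\chi_i\le(\gamma-1)r_i$.
\item[(iii)] Let $t\in\ZZ$ and $I=\{a,a+1,\dots,b\}$. Assume that $s_i\ge t$ for $i<a$ and that $s_i\le t$ for $i>b$. Then $\sum_{i\in I}\chi(\Gg_i(-t))\ge-|Z_t\setminus I|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=c_1(\Gg_i(-t_i))$. By \eqref{RR} we have $-\chi(\Gg_i,\Gg_i)=D^2+\chi_0r_i^2-2r_i\chi_i$. The Hodge index theorem gives $D^2\le r_i^2d/4$, which proves (i).

Since $\chi(\Gg_i,\Gg_i)\le2$, part (i) gives $\chi_i\le\gamma r_i/2+1/r_i$. This proves (ii) for $r_i\ge2$. If $r_i=1$, then $\chi_i\le\chi(\Oo_X(D))=\chi_0+D^2/2\le\chi_0+\lfloor d/8\rfloor$, which is at most $\gamma-1$ for $d\ge4$. If $d=2$, then $X$ is a K3 surface, $g=2$ and $D\cdot H=1$. In this case $\chi_i\le h^0(\Oo_X(D))\le h^0(\Oo_C(D))\le1$.

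For (iii), the vanishing of $H^1(\Ee(-t))$ gives
\[
h^1\big((\Ee_b/\Ee_{a-1})(-t)\big)\le\sum_{i>b}h^0(\Gg_i(-t))+\sum_{i<a}h^2(\Gg_i(-t)).
\]
By stability each term on the right vanishes unless $i\in Z_t$, and then it is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
By Lemma \ref{stable} we may assume $n\ge2$. Combine Lemmas \ref{filtered}, \ref{budget}, \ref{nil2} and \ref{factors}(i) with the identity $\sum r_i^2=r^2-2P$. We get
\begin{equation}\label{key}
\dim\Gamma\le\gamma r^2+1+\sum_i\epsilon_{ii}-\sum_ir_i\chi_i+P'+\sum_{i<j}\big(\epsilon_{ij}+(1-\gamma)r_ir_j\big).
\end{equation}
The factors $\Gg_i$ need not be aCM, so some $\chi_i$ may be negative. We bound $-\sum r_i\chi_i$ by a sum of terms attached to pairs of indices.

Fix $t\in\ZZ$. Let $I_t^+$, $I_t^0$ and $I_t^-$ be the sets of indices with $s_i-t$ in $(0,\frac12]$, $\{0\}$ and $(-\frac12,0)$ respectively. Lemma \ref{factors}(iii) gives $\sum_{I_t^0}\chi_i\ge0$, and also $\chi_i\ge-|Z_t|$ for each $i\in I_t^0$. Hence
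\begin{equation}\label{zero}
-\sum_{i\in I_t^0}r_i\chi_i\le|Z_t|\sum_{i\in I_t^0}(r_i-1).
\end{equation}
In each non-empty $I=I_t^\pm$ choose an index $h$ with $r_h$ maximal. Parts (ii) and (iii) of Lemma \ref{factors} give
\begin{equation}\label{plus}
-\sum_{i\in I}r_i\chi_i=-r_h\sum_{i\in I}\chi_i+\sum_{i\in I}(r_h-r_i)\chi_i\le r_h|Z_t|+(\gamma-1)\sum_{i\in I}(r_h-r_i)r_i.
\end{equation}
We distribute the right hand sides of \eqref{zero} and \eqref{plus} as follows:
\begin{itemize}
\item[(a)] $r_i-1$ to each pair $\{i,j\}$ with $i\in I_t^0$, $r_i\ge2$ and $j\in Z_t$;
\item[(b)] $r_h$ to each pair $\{h,j\}$ with $j\in Z_t$;
\item[(c)] $(\gamma-1)(r_h-r_i)r_i$ to each pair $\{h,i\}$ with $i\in I\setminus\{h\}$.
\end{itemize}
No pair occurs twice in this list.

A pair of type (c) does not occur in $P'$. Its total contribution to \eqref{key} is therefore at most $1-(\gamma-1)r_i^2\le-r_i^2/2$. For any other pair $i<j$, at most one of the following happens: it has type (a) or (b); it has $\epsilon_{ij}=1$; it occurs in $P'$. Indeed, $\epsilon_{ij}=1$ requires equal ranks and equal slopes, while $P'$ requires $s_i-s_j\ge1$. Each possibility adds at most $r_ir_j$, so the pair contributes at most $(2-\gamma)r_ir_j\le-r_ir_j/2$. Altogether,
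\[
\dim\Gamma\le\gamma r^2+1+\sum_i\epsilon_{ii}-\frac12\sum_{i<j}\min\{r_i,r_j\}^2.
\]

If $p_g=1$, the last two terms add up to at most $n-n(n-1)/4\le3/2$. If $p_g=0$, then $\epsilon_{ii}=0$ whenever $r_i=1$. Let $l$ be the number of factors of rank at least two. The last two terms add up to at most $1/2$ if $l\le1$, and to at most $l-l(l-1)\le0$ if $l\ge2$. In all cases $\dim\Gamma\le\gamma r^2+1+p_g+\frac12$. Since $2\gamma\in\ZZ$, this is the assertion.
\end{proof}

\begin{remark}\label{product}
Let $X$ be a product of two elliptic curves and let $H$ have bidegree $(e,1)$. Then $d=2e$ and $|H|$ has no smooth member. Let $\Mm_\pm$ be general of degree $\pm e$ on the first curve, and let $\mathcal P$ be non-trivial of degree zero on the second. The bundles $\Ll_\pm=\Mm_\pm\boxtimes\mathcal P$ are aCM, and $\ext^1(\Ll_\pm,\Ll_\mp)=d$. So $\Ll_+\oplus\Ll_-$ has $\ext^1=2d+4$, and the first bound of Theorem \ref{ext} fails for $d>4$. Moreover, the non-split extensions of $\Ll_-$ by $\Ll_+$ are unstable and depend on $d+2$ parameters, exactly as many as Proposition \ref{irregular} provides in rank two.
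\end{remark}

\section{Surfaces with a high multiple of a polarization}

In this section $H_0$ is a fixed ample divisor on a smooth surface $X$, and $H=mH_0$. Then $\gamma$ grows quadratically in $m$, the number $k$ is linear in $m$, and $k^2/d$ is constant. We take $m$ so large that $H$ is very ample, $|k|<d$ and $\gamma>0$. None of the conditions imposed on $m$ below involves $r$.

\begin{proposition}\label{highlower}
For $m\gg0$ and all $r\ge2$ we have $a_{X,H}(r)\ge4\gamma\half^2+1+p_g$.
\end{proposition}

\begin{proof}
We recall the construction of rank two Ulrich bundles for high multiples, which is due to Coskun and Huizenga \cite{CH}. For $i=0,1$ fix a $\mu_{H_0}$-stable bundle $\Vv_i$ of rank two with determinant $K+iH_0$. Write $m=2j+i$. For $m\gg0$ the bundle $\Vv_i(jH_0)$ has no higher cohomology. Successive general elementary modifications at points turn it into a $\mu$-stable sheaf with no cohomology. Its discriminant tends to infinity with $m$, so its moduli space is irreducible and contains a $\mu$-stable vector bundle \cite[Theorems 5.1.3 and 9.4.3]{HL}. We obtain a $\mu$-stable bundle $\Uu$ with determinant $\omega_X(1)$ and no cohomology. By Serre duality $\Uu(-1)$ has no cohomology either. As $H$ is very ample, $\Uu$ is aCM \cite{Be2}. For even $r$ we apply Lemma \ref{exist} to $\Uu^{\oplus r/2}$.

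Fix $l>0$ with $H^1(\Oo_X(tH_0))=0$ for all $t\ge l$, and put $\Ll=\Oo_X(lH_0)$. For $m\gg0$ it is aCM and $\Hom(\Uu,\Ll)=0$. For odd $r$, take the family of rank $r-1$ given by Lemma \ref{exist}, with $\Hom(\Ee_\alpha,\Ll)=0$. We have $\chi(\Ll,\Ee_\alpha)=\frac12(r-1)l(l-m)H_0^2<0$. So there are non-split extensions of $\Ll$ by $\Ee_\alpha$, and Lemma \ref{addline} gives a family of rank $r$ of the same dimension.
\end{proof}

\begin{theorem}\label{high}
If $\kappa(X)\le0$ and $m\gg0$, then $a_{X,H}(r)\le\gamma r^2+1+p_g$ for all $r$.
\end{theorem}

\begin{proof}
Fix $A$ as in Section 2, independently of $m$. Let $\Ee$ be a very general member of a family $\Gamma$, filtered as in \eqref{filt}. By Lemma \ref{stable} we may assume $n\ge2$. Let $\xi_1,\dots,\xi_r$ be the classes $\nu(\Gg_i)-\nu(\Ee)$, the $i$-th repeated $r_i$ times. Write $\xi_a=x_aH+\zeta_a$ with $\zeta_a\cdot A=0$. The sequence $x_a$ is non-increasing, and the intersection form is negative definite on $A^\perp$. Put
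\[
y_a=u_a-\bar u-x_a,\qquad Q=\sum_a(dy_a^2-\zeta_a^2)\ge0.
\]
We estimate the terms of Lemma \ref{filtered} in two steps.

\emph{Step 1: the factors.} Each $\Ee_{i|C}$ is a subsheaf of $\Ee_{|C}$. So the partial sums of the $\xi_a\cdot H$ are at most those of the $d(u_a-\bar u)$, and both total sums vanish. Summation by parts gives $\sum x_a\,\xi_a\cdot H\le d\sum x_a(u_a-\bar u)$. Since $\xi_a^2=\zeta_a^2+2x_a\,\xi_a\cdot H-dx_a^2$, we obtain
\[
\sum_a\xi_a^2\le d\sum_a(u_a-\bar u)^2-Q.
\]
Put $z=\gamma/2+1$ and $\delta_i=\Delta(\Gg_i)+1-\chi_0/2$. Then $-\frac12\chi(\Gg_i,\Gg_i)=r_i^2(\delta_i-1)$, and $\delta_i\ge0$ because $\chi(\Gg_i,\Gg_i)\le2$. Additivity of $\mathrm{ch}_2$ gives $\sum r_i\Delta(\Gg_i)=r\Delta(\Ee)+\frac12\sum\xi_a^2$. So by Lemma \ref{budget}, the number $S:=rz-\sum r_i\delta_i$ satisfies $Q/2\le S\le rz$.

Let $\rho=\max r_i$. Then
\[
\sum_ir_i^2\delta_i\le\rho(rz-S)=r^2z-\big(r(r-\rho)z+\rho S\big).
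\]
The last bracket is at least $Pz$, because $P\le r(r-\rho)$. It is also at least $rS$, because $S\le rz$. Averaging these two bounds gives
\begin{equation}\label{step1}
-\frac12\sum_i\chi(\Gg_i,\Gg_i)\le\frac{\gamma r^2}2+\Big(2-\frac\gamma4\Big)P-\frac{rQ}4.
\end{equation}

\emph{Step 2: the terms involving $K$.} Let $\Lambda_0$ be the set of the $P$ pairs $a<b$ belonging to different factors. The last term in Lemma \ref{filtered} equals
\[
T:=\frac k2\sum_{a<b}(x_a-x_b)+\frac12\sum_{(a,b)\in\Lambda_0}(\zeta_a-\zeta_b)\cdot K.
\]
We claim that for some set $\Lambda_1$ of $P$ pairs,
\[
h^0(\Nn)\le\Psi-\frac k2\sum_{a<b}(x_a-x_b)+\frac{|k|}2\sum_{(a,b)\in\Lambda_1}|y_a-y_b|+(|k|+2)P.
\]
We have $w_{ab}=(x_a-x_b)+(y_a-y_b)$, and $x_a-x_b$ is nonnegative for $a<b$ and vanishes outside $\Lambda_0$. If $k\le0$, the claim follows from Lemma \ref{nil} with $\Lambda_1=\Lambda$. If $k>0$, the summand in Lemma \ref{nil} is nonnegative for every pair $a<b$, because $w^2+\psi(w)\ge w$ and $k<d$. We extend the sum to all pairs and keep the term $-kw_{ab}/2$ only on $\Lambda_0$. This gives the claim with $\Lambda_1=\Lambda_0$.

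Choose $B>k^2/d$, independent of $m$, with $(\zeta\cdot K)^2\le-B\zeta^2$ for all $\zeta\in A^\perp$. For real numbers $\lambda_1,\dots,\lambda_r$ and any set of $P$ pairs, the inequality $|x|\le B/2+x^2/(2B)$ gives
\[
\sum|\lambda_a-\lambda_b|\le\frac{BP}2+\frac r{2B}\sum_a\lambda_a^2.
\]
We apply this to $\lambda_a=ky_a$ and to $\lambda_a=\zeta_a\cdot K$, and get
\begin{equation}\label{step2}
h^0(\Nn)+T\le\Psi+\Big(|k|+2+\frac B2\Big)P+\frac{rQ}4.
\end{equation}

Finally $\sum_{i\le j}\epsilon_{ij}\le n(n+1)/2\le3P$, and $\Psi-\frac12\chi(\Ee,\Ee)\le\gamma r^2/2$ by Lemma \ref{budget}. Inserting \eqref{step1} and \eqref{step2} into Lemma \ref{filtered}, we find
\[
\dim\Gamma\le\gamma r^2+1+\Big(|k|+7+\frac B2-\frac\gamma4\Big)P.
\]
The coefficient of $P$ is negative for $m\gg0$.
\end{proof}

\section{Regular Gorenstein surfaces}\label{secgor}

In this section $X$ is an integral projective Gorenstein surface, possibly singular. We assume that $\Oo_X$ is aCM, that $h^0(\Oo_X(1))\ge3$, and that either $\omega_X\cong\Oo_X$ or $H^0(\omega_X^\vee)=0$. We modify the construction of \cite{BHP}, replacing its iterated extensions of ideal sheaves by general subsheaves of finite colength in a trivial bundle.

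\begin{proposition}\label{gor}
For all $r\ge2$ we have $a_{X,H}(r)\ge\lfloor r^2/4\rfloor+r+1$.
\end{proposition}

\begin{proof}
Put $b=\half$ and $a=r-b$. Take a set $Z$ of $r$ general points of $X_{\mathrm{reg}}$, and a general subspace $V\subset H^0(\Oo_Z)=\CC^r$ of dimension $a$. Let $\Jj$ be the kernel of $V\otimes\Oo_X\to\Oo_Z$. Then $H^0(\Jj)=0$ and $\Ext^1(\Jj,\omega_X)=H^1(\Jj)^\vee=V^\perp$. Consider the universal extension
\[
0\to\omega_X^{\oplus b}\to\Ee\to\Jj\to0.
\]
Near a point $x\in Z$ we have $\Jj\cong\Ii_x\oplus\Oo_X^{\oplus(a-1)}$, and the coordinate of $x$ does not vanish on $V^\perp$. So $\Ee$ is locally free of rank $r$.

We have $H^1(\Ee)=0$ by universality. For $t\ge1$, the group $H^1(\Ee(t))$ vanishes if $V\cdot H^0(\Oo_X(t))$ spans $H^0(\Oo_Z(t))$. By Serre duality, $H^1(\Ee(-t))$ vanishes if $V^\perp\cdot H^0(\Oo_X(t))$ does. It is enough to check both conditions for $t=1$, and they are open in $V$. To see that each can be met, partition $Z$ into $a$, respectively $b$, non-empty sets of at most three points. Their characteristic functions span a suitable $V$, respectively $V^\perp$, since $h^0(\Oo_X(1))\ge3$. Hence $\Ee$ is aCM.

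Our assumptions give $\Hom(\omega_X,\Jj)=0$, so $\Ee$ determines $\Jj$. Passing to double duals, $\Jj$ determines $Z$, and it determines $V$ up to diagonal matrices. The diagonal matrices preserving a general $V$ are scalar, so $\Jj$ is simple. If $f$ is an idempotent of $\Ee$, we may therefore assume, replacing $f$ by $1-f$, that its image lies in $\omega_X^{\oplus b}$. By universality every map $\Ee\to\omega_X$ kills $\omega_X^{\oplus b}$, so $f=f^2=0$. Thus $\Ee$ is indecomposable. The choice of $Z$ and of the orbit of $V$ gives $2r+ab-(r-1)$ parameters.
\end{proof}

\end{document}
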